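# Two kinds of onset of phase slips in a ring of coupled oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The loss of phase locking in a large ring of oscillators with Gaussian natural frequencies is analyzed rigorously. Near the threshold, the ring reduces to a heat equation in a Brownian medium with two firing sites. With a probability that converges to a number strictly between 0 and 1, the orbit leaving the critical state returns to it after one pair of slips. The quantized phase shifts and the inverse square root law for the period then follow, with an exact prefactor. With probability bounded away from zero, however, the orbit never returns. The period then stays finite at the threshold, and slipping coexists with locking above it.

Rings and chains of phase oscillators are basic models of synchronization under local coupling. Their locked states are well understood. The threshold is governed by the partial sums of the frequencies [1–3], and stable states on a ring have been classified [4,5]. Much less is known about the motion that replaces locking. Ermentrout and Kopell [6] proved that an invariant circle emerges in an open chain with a linear frequency gradient. For a ring with random frequencies, Zheng, Hu and Hu [7] observed periodic phase slips with quantized shifts and a period proportional to $(K_c-K)^{-1/2}$. They explained this by a connecting orbit at $K_c$, whose existence they could prove for two oscillators. Later work located the slipping bonds by partly numerical arguments [8]. Irregular slips and abrupt transitions have been reported for specially arranged frequencies [9,10], and rotating solutions have been located in short asymmetric chains [11]. To our knowledge, it has remained open whether the connecting orbit exists in the random ring.

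In this letter we answer this question for large $N$. The model is that of [7],

$$\dot\theta_j=\omega_j+\frac K3\left[\sin(\theta_{j+1}-\theta_j)+\sin(\theta_{j-1}-\theta_j)\right],\qquad j\in\mathbb Z_N, \tag{1}$$

where the $\omega_j$ are independent standard normal variables with their sample mean subtracted. Bond $j$ carries the difference $\phi_j=\theta_{j+1}-\theta_j$, and it *slips* when $\phi_j$ passes $\pi$ modulo $2\pi$. Let $K_c$ be the infimum of the couplings that admit a linearly stable locked state. Let $a$ and $b$ be the bonds where $S_j=-(\omega_1+\dots+\omega_j)$ is largest and smallest, and let $n$ be the number of oscillators in the arc $a+1,\dots,b$.

**Theorem.** *With probability tending to one as $N\to\infty$, locking is lost at $K_c$ in a nondegenerate saddle-node $\phi^*$. The first two slips on its outgoing orbit are a forward slip of $a$ and a backward slip of $b$, in one order or the other. Moreover:*

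**A.** *The probability that the outgoing orbit returns to $\phi^*$ with no further slip converges to a number $q\in(0,1)$, given by Eq. (22). For these samples, apart from a set of vanishing probability, there is an attracting periodic orbit for $K$ slightly below $K_c$. Its shifts per period are*

$$\frac{2\pi(N-n)}N\ \text{ on the arc } a+1,\dots,b,\qquad -\frac{2\pi n}N\ \text{ elsewhere}, \tag{2}$$

*and as $K\uparrow K_c$ its period obeys*

$$\tau\sim\frac{3\pi}{K_c}\Big(\sum_je_j^2\Big)\sqrt{\frac2{\alpha\beta}}\,\Big(1-\frac K{K_c}\Big)^{-1/2}. \tag{3}$$

*Here $e_{j+1}-e_j=1/\cos\phi_j^*$, $\sum e_j=0$, $\alpha=\sum\tan\phi_j^*$ and $\beta=\sum\sin\phi_j^*/\cos^3\phi_j^*$.*

**B.** *There is $c>0$ such that, for all large $N$, the following holds with probability at least $c$. The outgoing orbit never returns. For every $K$ with $|K/K_c-1|\le c/N$ there is an open set of initial states, containing a fixed point of that orbit's path, from which $a$ and $b$ slip alternately forever and no other bond slips. The time between successive slips of $a$ lies between $cN^{3/2}$ and $N^{3/2}/c$.*

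Part **A** proves the scenario of [7] and identifies its limiting probability. Part **B** shows that the scenario is not universal, even for the frequency distribution used there. In case **B** the mean frequencies jump at $K_c$, and there is hysteresis.

The proof has seven steps. Put $\kappa=K/3$. A prime denotes the derivative in the fast time $s=\kappa\times\text{time}$, and $t=s/N^2$ is the slow time. With $R=S_a-S_b$, define

$$f_j=1-\frac{S_a-S_j}\kappa,\quad w=N\Big(2-\frac R\kappa\Big),\quad u_j=\sin\phi_j-f_j,\quad c_j=\cos\phi_j. \tag{4}$$

Writing $\Delta$ for the lattice Laplacian, Eq. (1) becomes

$$\theta_j'=u_j-u_{j-1},\qquad \phi_j'=\Delta u_j,\qquad u_j'=c_j\Delta u_j. \tag{5}$$

Since $f_a=1$ and $f_b=-1+w/N$, the field $U_N=Nu$ has two thresholds,

$$U_N(a)\le0,\qquad U_N(b)\ge-w. \tag{6}$$

A bond is called *regular* if $c_j>0$. At regular bonds $u$ obeys the maximum principle, as also used in [12].

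**(I)** We first locate $K_c$, following the approach of [2,4,5]. A locked state has constant $u$ and a twist $\Phi=\sum\phi_j\in2\pi\mathbb Z$, with angles taken in $(-\pi,\pi)$. It is linearly stable when $\sum c_jx_j^2$ is positive definite on $\sum x_j=0$. Thus either all bonds are regular, or exactly one is not and $|c_i|\sum_{j\ne i}1/c_j<1$ for that bond $i$. In the second case $|\sin\phi_i|$ is the largest, so $i$ is $a$ or $b$.

Ignoring the twist condition, the stable solutions for $\kappa>R/2$ therefore form one arc. Parametrize its upper end by $\phi_a\ge\pi/2$. Then

$$\frac{d\Phi}{d\phi_a}=1-\sum_{j\ne a}\frac{|c_a|}{c_j},\qquad \frac d{d\phi_a}\frac{|c_a|}{c_j}=\frac{c_j^2\sin\phi_a-c_a^2\sin\phi_j}{c_j^3}. \tag{7}$$

The last expression is positive while $\sin\phi_a>R/2\kappa$, and $|c_a|=c_b$ at the end of this range. So $\Phi$ has a single maximum $\Phi_+(\kappa)$ in the range. It increases with $\kappa$, because every $f_j$ with $j\neq a$ does. In the same way, the lower end gives a decreasing $\Phi_-(\kappa)$. Both tend to a common value $\Phi_0$ as $\kappa\downarrow R/2$.

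Hence stable locking holds exactly for $K>K_c$, where $K_c$ is the first coupling at which $[\Phi_-,\Phi_+]$ meets $2\pi\mathbb Z$. By the symmetry $(\theta,\omega)\to(-\theta,-\omega)$ we may assume that $\Phi_+$ does so. The critical state $\phi^*$ then has $-1/(N-1)\le\cos\phi_a^*<0$. It is the only equilibrium with its twist for which $\|U_N\|_\infty<w/2$ and all bonds except $a$ are regular.

The null vector at $\phi^*$ is $e$. The other eigenvalues are negative, since the quadratic form is positive on $x_a=0$. Rescale $e$ so that the differences $d_j=e_{j+1}-e_j$ have $d_a=1$. Then $d_j<0$ for $j\ne a$, and $\sum_{j\ne a}|d_j|=1$. Projecting (5) on $e$, with $\theta=\theta^*+\zeta e$, gives the normal form

$$\Big(\sum e_j^2\Big)\zeta'=\Big(1-\frac K{K_c}\Big)\sum d_j\sin\phi_j^*+\frac{\zeta^2}2\sum d_j^3\sin\phi_j^*+\dots$$

Both sums on the right are positive, because $\sin\phi_a^*>|\sin\phi_j^*|$ for $j\ne a$. The saddle-node is therefore nondegenerate, and $\phi_a$ increases along its outgoing branch. The passage time through the normal form is (3), an expression unchanged by rescaling $e$.

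**(II)** We next describe the random medium. Let $X$ be a Brownian bridge on the unit circle, and let $f$ be $X$ rescaled affinely to have range $[-1,1]$. Put

$$m=(1-f^2)^{-1/2},\qquad M=\int m,\qquad M_\pm=\tfrac12\int m(1\mp f).$$

On the lattice put $m_j=(1-f_j^2)^{-1/2}$ for $j\ne a$, and $m_a=1$.

*The rings can be realized on one probability space so that, almost surely, for $K=K_c(1+o(1/N))$, the number $w$ has a positive limit and*

$$\begin{gathered}f_j\to f\ \text{uniformly},\qquad m_j\to m\ \text{in }L^1,\qquad N\min_{j\ne a,b}(1-|f_j|)\to\infty,\\ \sum_{j\in J}m_j^2=o(N)\quad\text{whenever }|J|=o(N),\ b\notin J.\end{gathered} \tag{8}$$

*With the orientation chosen in (I), the limiting law of $(X,w)$ is*

$$\frac{M_+}\pi\,\mathbb P(dX)\,dw,\qquad 0<w<2\pi/M. \tag{9}$$

To prove this, note that $S_j/\sqrt N$ has the law of $X(j/N)$. Let $\nu_k(y)$ be the density at $y$ of a free Gaussian walk that has stayed positive for $k$ steps. A walk of $k$ steps stays above $-y$ with probability at most $C(1+y)k^{-1/2}$ [13]. Cutting the walk into thirds and reversing the last third gives $\nu_k(y)\le C(1+y)k^{-3/2}$.

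By cyclic symmetry, for $k\le N/2$ the gap $g_k=S_a-S_{a\pm k}$ has density

$$N\sqrt{2\pi N}\,\nu_k(y)\nu_{N-k}(y)\le C(1+y)^2k^{-3/2}.$$

Consequently $\mathbb P(\min_kg_k<\epsilon)\le C\epsilon$ and $\mathbb E\min(1,1/g_k)\le Ck^{-1/2}$. The same holds at $b$.

At $\kappa=R/2$ we have $1-f_{a\pm k}=2g_k/R$, and $R$ is of order $\sqrt N$. So, in probability, $\min_{j\neq a,b}(1-|f_j|)$ is at least of order $N^{-1/2}$. Likewise, the sum of $m_j^2/N$ over the bonds $j\ne a,b$ within $\delta N$ of $a$ or $b$ is $O(\sqrt\delta)$. With $a$ and $b$ omitted, $m_j\to m$ in $L^2$ in probability. A bounded $w$ changes $f_j$ by only $O(1/N)$, and $m_b=O(\sqrt N)$ when $w$ has a positive limit.

The phase $\Phi_0$ modulo $2\pi$ becomes uniform and independent of $X$. To see this, take a smooth bump $g\ge0$. Let $F$ be a bounded continuous functional that vanishes unless the extrema of $X$ lie outside the support of $g$. The shift $X\to X+\sigma g/N$ changes the law by $o(1)$ in total variation. Where $F\ne0$, it changes $\Phi_0$ by $\sigma\Gamma+o(1)$, with $\Gamma=2\int mg/(\max X-\min X)>0$. Thus

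$$\mathbb E\,Fe^{ik\Phi_0}=\mathbb E\,Fe^{ik\Phi_0}e^{ik\sigma\Gamma}+o(1).$$

Averaging $\sigma$ over a long interval shows that the left side tends to zero for integers $k\ne0$. Countably many bumps cover almost all paths, which proves the assertion.

Finally, expanding the arcsines gives $\Phi_\pm=\Phi_0\pm wM_\pm+o(1)$. At $K_c$ the limit of $w$ is therefore $\min\{d/M_+,(2\pi-d)/M_-\}$, with $d$ uniform on $(0,2\pi)$. Together with the symmetry $X\to-X$, this gives (9). Skorokhod's representation theorem gives the almost sure statement.

From now on we fix such a sequence of rings. We write $a,b,w$ also for the limits of $a/N,b/N,w$. Constants $c,C$ may depend on the sequence but not on $N$. The limiting equation and its kernel are

$$m\,\partial_tU=\partial_\xi^2U,\qquad p_t(\xi,\xi')=\frac1M+\sum_{k\ge1}e^{-\lambda_kt}\psi_k(\xi)\psi_k(\xi'), \tag{10}$$

with $\psi_k$ orthonormal in $L^2(m\,d\xi)$. We write $P_tV=\int p_t(\cdot,\xi)V(\xi)m(\xi)\,d\xi$.

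We use the following standard facts. The function $p_t(a,a)$ decreases strictly from $\infty$ to $1/M$. The Gaussian upper bound [14] gives $p_t(a,b)\to0$ as $t\downarrow0$, uniformly for $m\ge1$. The eigenvalues, the spectral projections and the kernel for $t>0$ are continuous under $L^1$ convergence of $m$, including lattice approximation, because the Green operators converge in norm.

**(III)** Let $x_j=\phi_j-\arcsin f_j$ and $\mu_N=\sum x_j\delta_{j/N}$. Unless stated otherwise, completed turns are subtracted from $x_j$. Concavity of the cosine gives, at a regular bond $j\ne a$,

$$|u_j|\le|x_j|\le2m_j|u_j|. \tag{11}$$

The first inequality holds at every bond. Put $H_j=\int_0^{x_j}u_j\,dx_j$, $H=\sum H_j$ and $E=\sum(u_{j+1}-u_j)^2$. At regular bonds $0\le H_j\le|x_ju_j|$. Summation by parts in (5) gives

$$H'=-E,\qquad E'=-2\sum c_j(\Delta u_j)^2, \tag{12}$$

$$\Big(\sum_j\int_0^{x_j}\operatorname{sgn}u_j\,dx_j\Big)'\le0. \tag{13}$$

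Inequality (13) is an entropy inequality of the kind used for forward-backward diffusion lattices by Helmers and Herrmann [15], who also follow single passages through the unstable range.

Suppose that $\|x\|_1\le C$ on $[0,s]$, with $s\le N^2$. Then $W=\int_0^su\,ds$ satisfies $\Delta W=x(s)-x(0)$ and $\|W\|_1\le Cs$. Summing the first relation, and then averaging over $\sqrt s$ sites, gives

$$|W_{j+1}-W_j|\le C,\qquad |W_j|\le C\sqrt s. \tag{14}$$

Call the ring *calm* if $U_N$ is bounded and all bonds other than $a,b$ are regular.

*If the ring stays calm and $\mu_N(0)\to mV\,d\xi$ weakly, then $\mu_N(t)\to mP_tV\,d\xi$, and the time integrals of $U_N$ converge uniformly in space to those of $P_tV$. If all bonds are regular, then $U_N\to P_tV$ uniformly for $t$ bounded away from zero.*

Indeed, (8) gives $x_j=(1+o(1))m_ju_j$ for $j\ne a,b$, while $x_a,x_b=o(1)$. For smooth $\chi$,

$$\frac d{dt}\int\chi\,d\mu_N=\sum_j\left[\partial_\xi^2\chi(j/N)+o(1)\right]u_j. \tag{15}$$

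Every weak limit is thus a bounded weak solution of (10), and testing against the $\psi_k$ identifies it. The first bound in (14) makes the time integrals equicontinuous in space. If all bonds are regular, then $0\le H\le C/N$ and $E$ decreases, so $E\le C/(tN^3)$. This makes $U_N$ uniformly Hölder continuous in space, and the convergence is uniform.

**(IV)** The next estimate protects bonds far from a slip. It is proved in note [19].

*Suppose that each site with $|j-i|<L$ either satisfies $v_j'=c_j\Delta v_j$ with $0\le c_j\le1$, or has $v_j\le v_*$ throughout. If $v(0)\le v_*$ at these sites, and $v\le v_*+Z(s)$ everywhere with $Z\ge0$, then*

$$v_i(s)\le v_*+\frac C{L^2}\int_0^sZ\,ds. \tag{16}$$

**(V)** We now follow one slip. Put $z=-u$ and $\ell=\Lambda/N$, with $\Lambda$ fixed. Suppose that a calm ring with $|u|<\ell$ first reaches $\max z=\ell$, and that either $b$ has remained regular or $\Lambda>w$. At a regular bond $(\ell-z_j)'\ge-2(\ell-z_j)$. Hence the maximum is attained only at $a$, and $c_a<0$. We say that $a$ *fires*.

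Afterwards $\phi_a'=-\Delta z_a>0$, and $(z_a-z_j)'\ge-2(z_a-z_j)$ at regular bonds. So $z_a$ increases and remains the strict maximum until $\phi_a=3\pi/2$, as long as the other bonds are regular. If $\Lambda>w$, bond $b$ need not be regular, by (6).

*Let $a$ fire at time zero, with $\mu_N(0)\to mV\,d\xi$ and $\|V\|_\infty<\Lambda$. Let $b$ be regular, with $U_N\ge-w+c$ on a fixed neighborhood of $b$ in the circle. Then $\phi_a$ passes $3\pi/2$ within a slow time $o(1)$, while all other bonds stay regular. All bonds are then regular up to a slow time $\delta>0$ independent of $N$, and $U_N\to P_tV-2\pi p_t(\cdot,a)$ locally uniformly on $(0,\delta]$.*

By symmetry the same statement holds at $b$, with the term $+2\pi p_t(\cdot,b)$.

For the proof, let $s_1$ be the time at which $\phi_a=3\pi/2$. Let $T$ be the first time at which a bond other than $a$, or $a$ itself after $s_1$, ceases to be regular. We cap $T$ at $N^2$. Up to $T$, the maximum principle gives $u\le\ell$, and (13) gives $\|x\|_1\le C$.

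First, no bond near $a$ can cross $-\pi/2$ modulo $2\pi$ downwards. At that angle

$$\phi_j'=2+\sin\phi_{j+1}+\sin\phi_{j-1}+o(1).$$

(For identical oscillators, this identity underlies the invariance of the regular range used in [16].) So $\phi_j'\le0$ would require three adjacent bonds with sine $-1+o(1)$.

Choose $\delta_0$ so small that each such bond with $0<|j-a|\le2\delta_0N$ has $H_j>3\pi/4$. This is possible because the value tends to $\pi$ as $f_j\to1$. Keeping $x_a$ in $[0,2\pi]$, we have $H\le o(1)$ and $H_a=\sin x_a-x_a\ge-2\pi$. If $a$ is not among the three bonds, then $H>9\pi/4-2\pi$. If it is, then $H>3\pi/2-\pi+o(1)$. Both are impossible. In particular, $a$ becomes regular just after $s_1$.

Second, the disturbance decays. After $s_1$ subtract $2\pi$ from $x_a$, so that $0\le H\le C\|u\|_\infty$. For $1\le L\le N$ we have $\|u\|_\infty\le\|u\|_1/L+\sqrt{LE}$, whence $\|u\|_\infty\le CE^{1/3}+C/N$. Thus $H'\le-cH^3$ while $H\ge C/N$, which gives $H\le C(s-s_1)^{-1/2}$. Since $E$ decreases, $E\le C(s-s_1)^{-3/2}$. Before $s_1$ we have $\|u\|_\infty=z_a$ and can use (14). Altogether, up to $T$,

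$$\|u\|_\infty\le\frac C{\sqrt{s-s_1}}\quad(s>s_1),\qquad \int_0^s\|u\|_\infty\,ds\le C\sqrt s. \tag{17}$$

Third, $\min(s_1,T)=o(N^2)$. Otherwise, since $z_a$ increases, (14) shows that the ring is calm during a positive slow time, with $U_N(a)\le-\Lambda$. This contradicts (III), because $\|P_tV\|_\infty<\Lambda$.

Fourth, $T\ge\delta N^2$. Suppose instead that $T=o(N^2)$ along a subsequence. By (16) and (17), $z\le(\Lambda+o(1))/N$ at distances of at least $\delta_0N$ from $a$, and $b$ stays regular. The only remaining possibility is that $\phi_a$ reaches $5\pi/2$ at time $T$, so that $z_a(T)=0$. We must exclude this immediate second slip.

A tridiagonal linear system with nonnegative off-diagonal coefficients does not increase the number of sign changes of its solution [17]. Apply this to $z-2\ell$ on $|j-a|\le\lceil\delta_0N\rceil$, starting just after $z_a$ passes $2\ell$. The end values are negative, and the value at $a$ is positive until $s_1$, so these rows can be written in diagonal form. There are two sign changes initially, hence at most two at time $T$. Since $z_a(T)=0$, we have $z(T)\le2\ell$ on one side of $a$, say the left.

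On $[s_1,T]$ put $\hat z=z+2\ell$ and $\hat y_j=-x_j+4m_j\ell$. Then $\hat y'=\Delta\hat z$. By (11), $\gamma_j=\hat z_j/\hat y_j$ lies in $[1/(4m_j),1]$ for $j\ne a$. At $a$ we have $0<\gamma_a\le1$ and $\hat y_a\le C\hat z_a^{1/2}$. The duration $D=T-s_1$ is at least $c$, because $\phi_a'$ is bounded. Define

$$L=\lceil2\sqrt D\rceil+1,\qquad M_L=\sum_{0<|j-a|\le L}m_j,\qquad Q=\int_{s_1}^T\hat z_a\,ds.$$

We bound $Q$ from both sides. Let $\rho'=\Delta(\gamma\rho)$ with $\rho(s_1)=\delta_a$. By comparison, $\rho\le\hat y$. The probability vector $\rho$ has mean squared displacement at most $2D$, so at least half of it stays within distance $L$ of $a$. The function $\int\gamma_j\rho_j\,ds$ has Laplacian $\rho(T)-\delta_a$. It is therefore largest at $a$, where it is at most $Q$. Hence $D/2\le4M_LQ+C\sqrt{DQ}$, which gives

$$Q\ge cL^2/M_L. \tag{18}$$

On the other hand, $J=\sum_{k=0}^L\sin(\pi k/L)\,\hat y_{a-k}\geq0$ satisfies $J'\ge(2/L)\hat z_a-(\pi/L)^2J$. Also $J(T)\le16\ell M_L$, because $z(T)\le2\ell$ on the left. Therefore

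$$Q\le CLM_L/N. \tag{19}$$

Equations (18) and (19) give $M_L^2\ge cNL$. By the Cauchy–Schwarz inequality, $\sum_{0<|j-a|\le L}m_j^2\ge cN$. Since $L=o(N)$, this contradicts (8).

By (17) the ring is calm at positive slow times, so (III) applies. The right side of (15) stays bounded through the slip. The initial trace of the limit is thus $mV\,d\xi-2\pi\delta_a$, which completes the proof of (V).

**(VI)** These results can be chained. Call the ring *safe* if it is calm, all bonds are regular, and $U_N$ is bounded away from the thresholds (6) on fixed neighborhoods of $a$ and $b$ respectively.

*Start from a safe ring with $\mu_N\to mV\,d\xi$, and let $t_*$ be the first time at which $P_tV$ meets a threshold. On compact subsets of $(0,t_*)$, the ring is safe and $U_N\to P_tV$ uniformly. If a threshold is crossed transversally at $t_*$, a slip occurs at time $t_*+o(1)$. If, in addition, only one threshold is met, the slip is described by (V), and the ring is safe again shortly afterwards.*

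By (16) the ring stays safe for a positive slow time. By the maximum principle and (III), the convergence is uniform until some bond ceases to be regular. This cannot happen before $t_*-o(1)$, and at a transversal crossing it must happen by $t_*+o(1)$.

Choose $\Lambda$ larger than $w$ and than the bound on $U_N$ so far. Within a further slow time $o(1)$ the ring reaches $\|u\|_\infty=\ell$, since otherwise the time integrals in (III) would violate (6). So $a$ or $b$ fires. If only one threshold is met, (16) protects the other bond and (V) applies. The ring is then safe again, because $p_t(a,a),p_t(b,b)\to\infty$ and $p_t(a,b)\to0$ as $t\downarrow0$.

If both thresholds are met, stop when $a$ or $b$ slips or a third bond ceases to be regular. Until then $z\le\max(\ell,z_a)$ and $u\le\max(\ell,u_b)$, and a bond that has fired moves monotonically. As in (V), Eqs. (13) and (14) give $\int_0^s\|u\|_\infty\le C\sqrt s$, and the stopping time is $o(N^2)$. By (16), $z\le C/N$ away from $a$ and $u\le C/N$ away from $b$. Near $a$ and $b$ we have $|u|\le1+o(1)$. No third bond can therefore reach $|\sin\phi_j|=1$, and a slip occurs. This proves (VI).

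We apply this to the outgoing orbit at $K_c$, with $\Lambda<w/2$. The orbit must reach $\|u\|_\infty=\ell$, because $H$ decreases strictly and, by (I), there is no other equilibrium to approach. Bond $b$ is regular until then, so $a$ fires. Take this moment as $t=0$. The ring has been calm for an infinite time, and $\mu_N$ has total mass $o(1)$. Applying (III) from ever earlier times gives $V=0$.

After the first slip, therefore, $U=-2\pi p_t(\cdot,a)$. Since $w<2\pi/M$, there is a first time $t_1$ with $2\pi p_{t_1}(a,b)=w$. By Sard's theorem this crossing is transversal for almost every $w$. Bond $b$ then slips backwards, and

$$U(\cdot,t)=2\pi\left[p_{t-t_1}(\cdot,b)-p_t(\cdot,a)\right]. \tag{20}$$

This proves the first assertions of the theorem.

We shall see that the return of the orbit is decided by the condition

$$U(a,t)<0\quad\text{and}\quad U(b,t)>-w\qquad\text{for all }t>t_1, \tag{21}$$

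so that, by (9),

$$q=\mathbb E\left[\frac{M_+}\pi\,\mathrm{Leb}\left\{w\in(0,2\pi/M):\ (21)\text{ holds}\right\}\right]. \tag{22}$$

Borderline cases have probability zero. Regard $t_1$ as the parameter in place of $w$. The derivative $(\partial_t+\partial_{t_1})U(a,t)=-2\pi\partial_tp_t(a,a)$ is positive. So is $\partial_{t_1}[U(b,t)+w]$, because $p_t(b,b)$ decreases and $dw/dt_1>0$. By Sard's theorem, for almost every $w$ all zeros in $t$ of $U(a,t)$ and of $U(b,t)+w$ are simple. If (21) fails, (VI) then produces a third slip.

Moreover, $\lambda_1$ is almost surely simple, with $\psi_1(a)\ne0$ (see note [20]). The coefficient of $e^{-\lambda_1t}$ in $U(a,t)$ then vanishes for at most one $t_1$. So (21) almost surely implies $U(a,t)\le-ce^{-\lambda_1t}$ for large $t$.

**(VII)** Convergence on finite intervals does not yet prove return, because an arbitrarily small late overshoot could carry the ring past the saddle-node. The following statement excludes this.

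*Let $K=K_c$. At time zero let all bonds be regular, let the twist be that of $\phi^*$, and let $U_N\to V$ uniformly with $\|V\|_\infty<w/4$. Suppose that $\lambda_1$ is simple and $P_tV(a)\le-ce^{-\lambda_1t}$ for all $t\ge0$. Then, for large $N$, we have $\phi_a<\phi_a^*$ forever, and the ring converges to $\phi^*$ without slipping.*

In this step we measure $x_j=\phi_j-\phi_j^*$ and $u_j=\sin\phi_j-\sin\phi_j^*$ from the saddle-node, and take $m_j=1/\cos\phi_j^*$ for $j\ne a$. This changes $u$ by a constant $O(N^{-2})$, and now $\sum x_j=0$. The symbols $p_t$, $P_t$ and $\lambda=\lambda_1$ refer to the lattice version of (10).

Suppose that $x_a$ first vanishes at slow time $T$. By (VI), $T>1$. Until then $u_a\le O(N^{-2})$, and $u_a<0$ only when $a$ is regular. The maximum principle therefore keeps $A(t)=\|U_N(t)\|_\infty$ below $w/3$. In particular, $c_j$ is comparable to $1/m_j$ for all $j\ne a$. Write

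$$x_j=m_ju_j+r_j\quad(j\ne a),\qquad x_a=u_a-y,\qquad r_a=0.$$

Then $0\le y\le CA$ and $|r_j|\le Cm_j^3u_j^2$. Thus $\|r\|_1\le\eta A^2$, where $\eta=CN^{-2}\sum m_j^3\to0$ by (8). Define

$$A^*(t)=\sup_{[t-1,t]}A,\qquad Y(t)=e^{-\lambda t}+\int_0^te^{-\lambda(t-t')}y\,dt',\qquad I(t)=\int_0^te^{-\lambda(t-t')}\|r\|_1\,dt'.$$

We need three estimates for $1\le t\le T$. The first is spatial smoothness. The only positive term of $E'$ in (12) is at most $C(\Delta u_a)^2/N$. Comparing each gradient at $a$ with the smallest gradient within distance $L$ on the same side gives

$$(\Delta u_a)^2\le\frac{CE}L+CM_L\sum_{j\ne a}c_j(\Delta u_j)^2.$$

With $L$ a small fixed multiple of $N$, the last term is absorbed in (12), and $E'\le CE/N^2$. Also $|H|\le CA^2/N$. For $H_a$ this follows from $|x_a|\le CA$ and $|\cos\phi_a^*|\le1/(N-1)$. Integrating $H'=-E$ over one slow unit now gives $E\le C(A^*)^2/N^3$. The walk with kernel $p_h$ has mean squared displacement at most $2h$, so

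$$\|U_N-P_hU_N\|_\infty\le Ch^{1/4}A^*,\qquad 0<h\le1. \tag{23}$$

The second estimate concerns $y=u_a+\sum_{j\ne a}x_j$. Let $\chi$ be smooth, zero at $a$, and equal to one outside a small neighborhood of $a$. Then $|y-\int\chi\,d\mu_N|$ is at most a small multiple of $A$. By (15), the derivative of $\int\chi\,d\mu_N$ is at most $C_\chi A$. Comparing $y(t)$ with its average over a short preceding interval gives, for every $\epsilon>0$ and large $N$,

$$y\le\epsilon A^*+C_\epsilon Y. \tag{24}$$

The third is Duhamel's formula. Differentiating $\sum_jp_{h+t-t'}(i,j)x_j(t')$ in $t'$ gives

$$\sum_jp_h(i,j)x_j(t)=\sum_jp_{h+t}(i,j)x_j(0)+\int_0^t\dot p_{h+t-t'}(i,a)\,y(t')\,dt'+O(C_hI), \tag{25}$$

where $\dot p$ is the time derivative of the kernel. Since $\sum x_j(0)=0$, the first two terms on the right are $O(C_hY)$. With (23) we obtain

$$A\le Ch^{1/4}A^*+C_h\left(Y+y+\eta A^2+I\right). \tag{26}$$

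Put $\Theta(t)=\sup_{[0,t]}A/Y$. The function $\tilde Y=e^{\lambda t}Y$ is nondecreasing, so $A^*\le e^\lambda\Theta Y$. Since $Y$ is bounded, integration by parts gives

$$\int_0^te^{-\lambda t'}\tilde Y^2\,dt'\le\frac1\lambda\Big(1+2\int_0^tY\,d\tilde Y\Big)\le C\tilde Y(t).$$

Hence $I\le C\eta\Theta^2Y$. Choosing first $h$ and then $\epsilon$ small, (24) and (26) yield $\Theta\le C+\Theta/2+C\eta\Theta^2$. The function $\Theta$ is continuous and is bounded at $t=1$. As $\eta\to0$, it stays bounded up to $T$, uniformly in $N$.

At $t=T$ we have $u_a=y=0$. Use (25) with $i=a$ and a new choice of $h$. By the hypothesis on $V$ and the spectral gap, the initial term is at most $-ce^{-\lambda T}$. The hypothesis also forces $\psi_1(a)\ne0$, and (10) gives $\dot p_t(a,a)\le-\lambda\psi_1(a)^2e^{-\lambda t}$. With (23) we find

$$0=U_N(a,T)\le\left(-c+Ch^{1/4}+C_h\eta\right)Y(T),$$

where $c$ and $C$ do not depend on $h$. This is false for small $h$ and large $N$. So $x_a<0$ forever and the ring stays calm. By (12) it approaches an equilibrium, which by (I) is $\phi^*$. This proves (VII).

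Applying (VII) to (20) at a large time shows that (21) implies return. The probability in **A** therefore converges to (22).

The conclusion of (VII) also holds for all states in a small neighborhood of a late point of the returning orbit. That orbit thus avoids the strong stable manifold, every point of which has neighbors that escape with $\phi_a>\phi_a^*$. Shilnikov's theorem [18] concerns a nondegenerate saddle-node whose other eigenvalues are stable and whose homoclinic orbit avoids this manifold. It states that a unique, attracting periodic orbit appears near the loop when the equilibrium disappears.

The period is the passage time (3) to leading order. In one period $\phi_a$ gains $2\pi$, $\phi_b$ loses $2\pi$, and $\sum\theta_j$ is conserved. This gives (2).

It remains to show that both kinds of onset occur. Consider the media

$$m=2\left[1+\epsilon\cos4\pi(\xi-\xi_0)\right],\qquad a=0,\quad b=\tfrac14,\quad w=\tfrac\pi2. \tag{27}$$

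For small $\epsilon$, every neighborhood of these data, with $m$ measured in $L^1$, has positive probability under (9) (see note [21]).

For $\epsilon=0$, Gauss's product formula gives

$$p_t(a,b)=\frac12\sum_{k\in\mathbb Z}(-1)^ke^{-8\pi^2k^2t}=\frac12\prod_{k\ge1}\tanh(4\pi^2kt).$$

This increases from $0$ to $1/2$ with positive derivative, while $p_t(a,a)=p_t(b,b)>1/2$. So $t_1<1$ is a transversal crossing, and (20) satisfies $U(a,t)<0<U(b,t)$ for all $t>t_1$.

A small $\epsilon>0$ splits the double eigenvalue $2\pi^2$. First order perturbation theory gives $\lambda_2-\lambda_1\sim2\pi^2\epsilon$, with $\psi_1\to\cos2\pi(\xi-\xi_0)$ and $\psi_2\to\sin2\pi(\xi-\xi_0)$. For $t\ge1$,

$$\frac{e^{\lambda_1t}}{2\pi}U(a,t)=G_1+G_2e^{-(\lambda_2-\lambda_1)t}+O(e^{-t}),\qquad G_k=\psi_k(a)\left[\psi_k(b)e^{\lambda_kt_1}-\psi_k(a)\right]. \tag{28}$$

The error bound is uniform in small $\epsilon$ and also holds for the time derivative. As $\epsilon\to0$ we have $G_1+G_2\to-1$. The inequality $U(b,t)>-w$ persists for all $t>t_1$.

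Take first $\xi_0=0$. Then $G_1\to-1$ and $G_2\to0$. For small $\epsilon$, condition (21) holds on bounded time intervals by continuity, and for large $t$ by (28). Since $\lambda_1$ is simple, it holds in a neighborhood of these data. Hence $q>0$.

Take next $\xi_0=1/6$. Now $\psi_1(a)\to1/2$ and $\psi_1(b)\to\sqrt3/2$, so $G_1$ has a positive limit. Let $V^*$ be the profile (20) at $t=1$ for $\epsilon=0$. Let $\mathcal O_N$ be the open set of states with all bonds regular, with the twist of $\phi^*$, and with $\|U_N-V^*\|_\infty<\delta$. Choose $\delta$ small, then $\epsilon$ small, and then a small neighborhood of (27). The states in $\mathcal O_N$ are safe, and the outgoing orbit lies in $\mathcal O_N$ at $t=1$.

Start any sequence of rings in $\mathcal O_N$ at $t=1$, with $K=K_c(1+o(1/N))$. Along a subsequence $\mu_N\to mV\,d\xi$, where $\int mV=0$ and $\|V-V^*\|_\infty\le\delta$. The limiting solution has an expansion of the form (28), with $G_1$ and $G_2$ only slightly changed. So $U(a,t)$ stays negative until a time $t_*$ of order $1/\epsilon$, and $b$ does not reach its threshold. At $t_*$ the derivative of (28) is at least $c\epsilon-Ce^{-c/\epsilon}>0$, and $\|U\|_\infty\le Ce^{-c/\epsilon}$.

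By (VI), $a$ slips again. The remaining profile is so small that $b$ slips about $t_1$ later, as in (20). One slow unit after the slip of $a$, the profile is within $\delta/2$ of $V^*$. The ring has thus returned to $\mathcal O_N$ after exactly one slip of each of the two bonds.

The sequences of states and couplings were arbitrary. Hence there is $c>0$ such that, for large $N$ and $|K/K_c-1|\le c/N$, every state in $\mathcal O_N$ returns in this way, after a slow time bounded above and below. The cycle therefore repeats forever. One slow unit lasts $3N^2/K$, which is of order $N^{3/2}$. Choosing $c$ deterministic and small enough keeps a positive probability. This proves **B** and shows that $q<1$, which completes the proof of the theorem.

The two kinds of onset have a simple origin. Each slip unloads its own bond and sends a diffusing signal to the other. If the slowest mode of the medium carries back more than was released, the first bond slips again before the ring can settle. The quantized shifts (2) survive in both cases, but the divergence of the period occurs only in the first. Our results are asymptotic in $N$ and concern the motion that starts at the critical state. We have not evaluated $q$, nor shown that every sample with a third slip behaves as in **B**.

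---

[1] S. H. Strogatz and R. E. Mirollo, Physica D **31**, 143 (1988).

[2] J. Ochab and P. F. Góra, arXiv:0909.0043.

[3] B. Ottino-Löffler and S. H. Strogatz, arXiv:1610.00296.

[4] R. Delabays, T. Coletta and P. Jacquod, J. Math. Phys. **57**, 032701 (2016).

[5] T. Ferguson, arXiv:2001.11011.

[6] G. B. Ermentrout and N. Kopell, SIAM J. Math. Anal. **15**, 215 (1984).

[7] Z. Zheng, G. Hu and B. Hu, Phys. Rev. Lett. **81**, 5318 (1998); arXiv:chao-dyn/9811005.

[8] H. F. El-Nashar *et al.*, arXiv:0812.0998; H. F. El-Nashar and H. A. Cerdeira, Chaos **19**, 033127 (2009).

[9] P. F. C. Tilles, H. A. Cerdeira and F. F. Ferreira, arXiv:1108.3271.

[10] W. Chen, W. Liu, Y. Lan and J. Xiao, Commun. Nonlinear Sci. Numer. Simul. **70**, 271 (2019).

[11] J. Sieber and T. Kalmár-Nagy, Phys. Rev. E **84**, 016227 (2011).

[12] H. Ikeda, arXiv:2612.33099.

[13] M. V. Kozlov, Theory Probab. Appl. **21**, 791 (1976).

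[14] E. B. Davies, *Heat Kernels and Spectral Theory* (Cambridge University Press, 1989), Chap. 3.

[15] M. Helmers and M. Herrmann, arXiv:1304.1693 and arXiv:1610.05447. The entropy inequalities go back to P. I. Plotnikov.

[16] P. Groisman, C. De Vita, J. Fernández Bonder and Y. Zhang, *The size of the sync basin resolved* (2025).

[17] B. Schwarz, Pacific J. Math. **32**, 203 (1970).

[18] L. P. Shilnikov, Mat. Sb. **61**, 443 (1963); Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory* (Springer), Chap. 7.

[19] To prove (16), put $\chi_j=[1-(j-i)^2/L^2]^{-2}$ for $|j-i|<L$. Compare $v_j-v_*$ with $k(s)\chi_j$, where $k=\epsilon(1+s)+CL^{-2}\int_0^sZ$. At a first contact $k\chi_j\le Z$. If $j$ is at least two units from the ends of the interval, then $\Delta v_j\le k\Delta\chi_j\le C_0k\chi_j^2/L^2\le C_0Z\chi_j/L^2$. Otherwise $\chi_j\ge L^2/16$, and $\Delta v_j\le2Z\le32Z\chi_j/L^2$. For $C\ge\max(C_0,32)$ we get $v_j'<k'\chi_j$, so contact is impossible. Now let $\epsilon\to0$.

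[20] Replace $X$ by $X+\sigma g$, with $g$ from a countable family of smooth bumps, supported away from $a$ and $b$. For small $\sigma$ the extrema do not move, and $\partial_\sigma m$ is a positive multiple of $fm^3g$. A double eigenvalue splits at first order if $\int\psi_1\psi_2\,\partial_\sigma m\ne0$. If $\lambda_1$ is simple and $\psi_1(a)=0$, then $\partial_\sigma\psi_1(a)=\lambda_1\int\mathcal G\psi_1\,\partial_\sigma m$. Here $\mathcal G=\sum_{k\ne1}\psi_k(a)\psi_k/(\lambda_k-\lambda_1)$ is continuous, and it is not identically zero because the sum includes the constant mode. Eigenfunctions have finitely many zeros, and $f$ vanishes on no interval. So in either case some bump makes the integral nonzero. Each exceptional path is thus isolated among the exceptional paths on a line in one of countably many directions. The Gaussian measure has absolutely continuous conditional laws on such lines, so the exceptional set is null.

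[21] Let $m_0>1$ be the smooth target in (27), and put $f_0=(1-m_0^{-2})^{1/2}$. With positive probability, the maximum and minimum of $X$ lie near $0$ and $1/4$. For such a path choose a smooth $g$ with $|g|\le1$, equal to $1$ near $a$, to $-1$ near $b$, and to $f_0$ outside two short intervals. The path $X+Lg$ has its extrema at the same places. Its rescaled profile is $(R_Xf+2Lg)/(R_X+2L)$, where $R_X$ is the range of $X$. For large $L$, its weight is uniformly close to $m_0$ outside the intervals. Inside them the weight is at most $C_Lm$, whose integral vanishes as the intervals shrink. Countably many pairs $(L,g)$ suffice for all these paths, so one pair works with positive probability. By the Cameron–Martin theorem, $X$ itself lies in the required neighborhood with positive probability.
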